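\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bfh}{\mathbf{H}}
\newcommand{\bfp}{\mathbf{P}}
\newcommand{\bfs}{\mathbf{S}}
\newcommand{\ash}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
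\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the homotopy theories of cohesive toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Axiomatic Cohesion a topos of spaces determines its own notion of homotopy and, in the presence of an interval, its own weak equivalences. We ask which homotopy theories arise in this way. We first prove that the Hurewicz category of a sufficiently cohesive Grothendieck topos is never equivalent to the classical homotopy category, so weak equivalences are needed for continuous toposes as much as for combinatorial ones. We then consider the cohesive toposes whose weak equivalences form a Quillen model structure with the monomorphisms, and prove that their homotopy theories are exactly the presentable, locally cartesian closed $\infty$-categories that are generated by the terminal object and are not posets. The localizations of classical homotopy theory that occur are exactly the Bousfield--Farjoun nullifications at connected spaces. For instance, there is a cohesive topos in which the singular complex of the realization of a simplicial set is its Quillen plus construction. The toposes are built from algebraic theories with `generic' cells.
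\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere observes in \cite{Lawvere07} that a topos of spaces comes with a homotopy category of its own. If ${p:\calE\to\Set}$ is pre-cohesive then the `pieces' functor $p_!$ preserves finite products, so the sets ${p_!(Y^X)}$ are the hom-sets of a category ${\bfh\calE}$, the {\em Hurewicz category} of $\calE$. His Continuity axiom is meant to single out the toposes where this category is well behaved. Menni shows in \cite{Menni14} that Continuity holds in some sufficiently cohesive Grothendieck toposes, such as one built from piecewise linear paths. Marmolejo and Menni \cite{MM} then axiomatize the realization/singular adjunction and prove that it descends to Hurewicz categories.

These results do not say what the resulting homotopy theories are. The comparison with Quillen's approach is explicitly left for the future in \cite{MM}. That paper also reproduces a message in which Lawvere says, about the need for Whitehead's weak equivalences, that ``perfect agreement cannot be achieved (Is this a theorem?)''. Let us isolate two questions.
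\begin{enumerate}
\item Can the Hurewicz category of a topos of spaces be the classical homotopy category?
\item If one inverts the maps that induce equivalences of singular complexes, do the axioms of cohesion force the result to be the classical homotopy theory? If not, which homotopy theories appear?
\end{enumerate}

The answer to the first question is negative for every sufficiently cohesive Grothendieck topos, whether or not it satisfies Continuity. Indeed, no set of objects detects contractibility (Theorem~\ref{ThmNoGo}).

To discuss the second we assume that $\calE$ has an {\em interval}, that is, a contractible connector with distinct endpoints. The resulting weak equivalences do not depend on the interval, and we write ${\calW(\calE)}$ for the $\infty$-category obtained by inverting them. We call $\calE$ {\em excisive} if monic weak equivalences are stable under pushouts and transfinite composites. This is the condition for the monos and the weak equivalences to form a model structure, as they do in simplicial sets. Our main result (Theorem~\ref{ThmMain} and Corollary~\ref{CorIntrinsic}) contains the following classification.
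\begin{quotation}
\noindent An $\infty$-category has the form ${\calW(\calE)}$, for an excisive cohesive topos $\calE$ with an interval, if and only if it is presentable, locally cartesian closed, generated by its terminal object, and not a poset.
\end{quotation}
The interval and excision are hypotheses in the `only if' part, and we do not classify the toposes that lack them. Most of the work is in the `if' part, which also gives that the homotopy category of the given $\infty$-category is a full coreflective subcategory of ${\bfh\calE}$.

For example, let ${P_A}$ be the nullification at a connected space $A$ \cite{Bousfield, Farjoun}. There is a cohesive topos $\calE$ in which the realizations of any simplicial sets $B$ and $B'$ satisfy
\[ p_!\big(|B'|^{|B|}\big) \cong [B, P_A B'] . \]
Postnikov truncations, Bousfield's ${v_n}$-periodizations and the plus construction are all of this form. No other localization of the classical theory comes from an excisive topos (Corollary~\ref{CorNull}). We will also see that the piecewise linear topos of \cite{Menni14, MM} lies at the bottom of this range: its circle is contractible.

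It seems appropriate to explain the relation with other work. Elementary properties of Hurewicz categories and Hurewicz fibrations are developed in \cite{RuizSolorzano} and \cite{Worytkiewicz}. Model structures on toposes with the monos as cofibrations are due to Cisinski \cite{Cisinski02}, and it is known by work of Cisinski and of Gepner and Kock \cite{GepnerKock} that the right proper ones present exactly the locally cartesian closed presentable $\infty$-categories. There, as in the theory of sites with interval \cite{MorelVoevodsky}, the weak equivalences are produced by Bousfield localization, so one topos carries many homotopy theories and maps are computed after fibrant replacement. In our problem the topos itself must determine the weak equivalences, so the singular complex of {\em every} sheaf has to be local already. The closest statement that we know is the smooth Oka principle of \cite{BBP} (see also \cite{Pavlov, Clough}), which concerns sheaves on manifolds and classical homotopy types, and rests on partitions of unity. We use instead a general position argument in an algebraic theory. The theory is built by freely adjoining fillers, in the manner of Grothendieck's coherators \cite{Maltsiniotis}.

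In Section~\ref{SecIntervals} we fix the definitions, and in Section~\ref{SecNoGo} we answer the first question. In Section~\ref{SecQuality} we prove the easier half of the classification. Sections~\ref{SecTheory} and~\ref{SecTopos} construct a site from a given $\infty$-category, and Section~\ref{SecExtension} proves the key extension property of its sheaves. The conclusions are drawn in Section~\ref{SecClassification}. The reader is assumed to be familiar with model categories \cite{Hirschhorn} and, from Section~\ref{SecQuality} on, with presentable $\infty$-categories \cite{HTT}.

\section{Intervals and singular complexes}
\label{SecIntervals}

All toposes are Grothendieck toposes and ${p:\calE\to\Set}$ denotes the canonical geometric morphism. We follow the terminology of \cite{MM}. Thus $\calE$ is {\em pre-cohesive} if there are adjoints ${p_!\dashv p^*\dashv p_*\dashv p^!}$ such that $p^*$ is fully faithful, $p_!$ preserves finite products, and the canonical ${p_*\to p_!}$ is epi. It is {\em cohesive} if it also satisfies Continuity: ${p_!(X^{p^*T})\to (p_!X)^T}$ is an iso for every object $X$ and set $T$. An object $X$ is {\em connected} if ${p_!X=1}$, and a pre-cohesive topos is {\em sufficiently cohesive} if $\Omega$ is connected.

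Let $\calE$ be pre-cohesive. An object without points has no pieces, so it is initial. Hence $1$ has just two subobjects and distinct points are disjoint. The Hurewicz category, with ${\bfh\calE(X,Y)=p_!(Y^X)}$, is a quotient of $\calE$. Maps are {\em homotopic} if they are equal in ${\bfh\calE}$, and an object is {\em contractible} if it is terminal there. A {\em connector} is a bipointed object ${0,1:1\to J}$ such that ${p_*X\to p_!X}$ is the coequalizer of the two evaluations ${\calE(J,X)\rightrightarrows p_*X}$, for every $X$.

\begin{definition}
An {\em interval} is a contractible connector whose two points are distinct.
\end{definition}

A pre-cohesive topos with an interval is sufficiently cohesive, because the characteristic map of ${0:1\to J}$ joins the two points of $\Omega$.

Any bipointed object $J$ in a category with finite products determines a cosimplicial object ${J^\bullet}$. Write an element of ${J^k}$ as ${(x_0,x_1,\ldots,x_k,x_{k+1})}$ with ${x_0=0}$ and ${x_{k+1}=1}$. The coface ${d^i}$ repeats ${x_i}$ and the codegeneracy ${s^i}$ omits ${x_{i+1}}$. So the $i$-th face of ${J^k}$ is given by ${x_i=x_{i+1}}$. Assume that $J$ lives in a topos $\calE$ and that its two points are disjoint. Then two distinct faces of ${J^k}$ meet in their common face ${J^{k-2}}$, or in the initial object if ${k=1}$. It follows that the colimit-preserving {\em realization} ${|-|:\Psh{\Delta}\to\calE}$, with ${|\Delta^k|=J^k}$, sends ${\partial\Delta^k}$ to the union ${\partial J^k\subseteq J^k}$ of the faces. In particular, it preserves monos. We define simplicial sets
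\[ \Map(X,Y)=\calE(X\times J^\bullet,Y) \qquad\text{and}\qquad SY=\Map(1,Y), \]
and call ${SY}$ the {\em singular complex} of $Y$. If $J$ is a connector then ${\pi_0\Map(X,Y)=\bfh\calE(X,Y)}$.

For the rest of the section $J$ is an interval in a pre-cohesive topos $\calE$.

\begin{lemma}\label{LemIndependence}
Let ${D^\bullet}$ be a cosimplicial object such that ${D^0=1}$, ${D^1}$ is a connector and every ${D^m}$ is contractible. Then ${\calE(X\times D^\bullet,Y)}$ and ${\Map(X,Y)}$ are naturally weakly equivalent. As functors of $Y$, both send homotopy equivalences to weak equivalences.
\end{lemma}
\begin{proof}
The functor ${\calE(X\times D^\bullet,-)}$ preserves products and its value at ${D^1}$ has an edge joining the two points. As ${D^1}$ is a connector, it sends homotopic maps to homotopic maps. The same applies to ${J^\bullet}$. Now ${Y\to Y^{D^m}}$ and ${Y\to Y^{J^n}}$ are homotopy equivalences, so both simplicial sets map by weak equivalences to the diagonal of ${\calE(X\times D^\bullet\times J^\bullet,Y)}$.
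\end{proof}

Hence the next notions do not depend on the interval. It costs nothing to allow test objects other than the point.

\begin{definition}\label{DefExcisive}
Let $\calG$ be a set of objects of $\calE$ containing $1$. A map $f$ is a {\em $\calG$-equivalence} if ${\Map(G,f)}$ is a weak homotopy equivalence for every ${G\in\calG}$. We write ${\calW(\calE,\calG)}$ for the $\infty$-category obtained by inverting these maps. The pair ${(\calE,\calG)}$ is {\em excisive} if monic $\calG$-equivalences are closed under pushouts and transfinite composites. If ${\calG=\{1\}}$ then we omit it from the notation and speak of {\em weak equivalences}.
\end{definition}

By Lemma~\ref{LemIndependence}, the weak equivalences of the pre-cohesive ${\Psh{\Delta}}$ are the usual ones. So ${\Psh{\Delta}}$ is excisive and ${\calW(\Psh{\Delta})}$ is the $\infty$-category $\calS$ of spaces. One might expect the same of the main continuous example in \cite{MM}.

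\begin{example}[The topos of piecewise linear paths]\label{ExPL}
Let $\calF$ be the cohesive topos of sheaves on the site of closed real intervals and piecewise linear maps, with finite partitions as covers. The representable ${J=[0,1]}$ is an interval, and there is a geometric morphism ${g:\calF\to\Psh{\Delta}}$ with ${g^*\Delta^1=J}$; see Section~10 in \cite{Menni14}. The circle ${J/\partial J}$ is the sheaf of piecewise linear paths in ${\mathbb{R}/\mathbb{Z}}$. So any function ${h:[0,1]^2\to\mathbb{R}/\mathbb{Z}}$ that is piecewise linear on each line segment determines a map ${J\times J\to J/\partial J}$.

Let ${a_0=(1,0)}$, ${b_0=(1,1)}$ and, for ${n\geq 1}$, ${a_n=(2^{-n},4^{-n})}$ and ${b_n=(2^{-n},2\cdot 4^{-n})}$. Divide each trapezoid ${a_nb_nb_{n+1}a_{n+1}}$ into two triangles. Let $h$ be the reduction modulo $\mathbb{Z}$ of the function that is affine on each triangle, is $0$ at each ${a_n}$, is $1$ at each ${b_n}$, and vanishes outside the trapezoids. The trapezoids converge to the origin and the points of the $n$-th one satisfy ${0<y/x\leq 2^{1-n}}$ for ${n\geq 1}$. So each line meets finitely many of them and $h$ is piecewise linear on segments. Also, ${h(1,y)=y}$ and $h$ vanishes on the other three sides of the square. That is, $h$ is a pointed contraction of the circle.

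Each ${g_*Y}$ is a Kan complex, because a simplex retracts piecewise linearly onto each horn. Its $n$-th homotopy group is therefore represented by pointed maps ${(J/\partial J)^{\wedge n}\to Y}$, so it vanishes for ${n\geq 1}$. By Lemma~\ref{LemIndependence}, the weak equivalences are just the maps inverted by $p_!$. Hence $\calF$ is excisive and ${\calW(\calF)\simeq\Set}$.
\end{example}

\section{The need for weak equivalences}
\label{SecNoGo}

In this section $\calE$ is any sufficiently cohesive pre-cohesive topos. We assume neither Continuity nor the existence of an interval.

Recall that maps ${X\to p^!V}$ are the same as functions ${p_*X\to V}$. The object ${p^!2}$ is connected, because ${\Omega\to p^!p_*\Omega=p^!2}$ is bijective on points. A simple graph with set of vertices $V$ determines the subobject
\[ K=\bigcup_{\sigma}\, p^!\sigma\ \subseteq\ p^!V \]
where $\sigma$ ranges over the sets of pairwise adjacent vertices. The points of $K$ are the vertices. Say that two vertices are {\em near} if they are adjacent or equal.

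\begin{lemma}\label{LemCrossing}
Let $C$ be connected, let ${f,f':C\to K}$, and let $P$ be a proper nonempty subset of ${p_*C}$. There are points ${c\in P}$ and ${c'\notin P}$ such that ${fc}$ is near ${fc'}$ and ${f'c}$ is near ${f'c'}$.
\end{lemma}
\begin{proof}
The subobjects ${f^{-1}(p^!\sigma)\cap f'^{-1}(p^!\sigma')}$ cover $C$, and every point lies in one of them. It is enough to find one with points both in $P$ and outside $P$. If there is none, let ${C_0}$ be the union of those with all their points in $P$ and let ${C_1}$ be the union of the rest. These are disjoint, because objects without points are initial, and each has a point. This contradicts connectedness.
\end{proof}

\begin{theorem}\label{ThmNoGo}
For every set $\calG$ of objects of $\calE$ there is an object $K$ which is not contractible, but such that ${K^G}$ is connected for every ${G\in\calG}$.
\end{theorem}
\begin{proof}
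Choose a generating set of connected objects that contains $1$. Every object is the colimit of the generators over it, $p_!$ preserves colimits, and every generator has a point. So any two points in the same piece are in the image of a connected object $C$ obtained by gluing finitely many generators at points. Let $\nu$ be an infinite bound for the number of points of such objects $C$. By \cite{ErdosRado} there are triangle-free graphs of arbitrarily large chromatic number. Let $T$ be one with chromatic number greater than ${2^\nu}$, and let $\lambda$ bound $\nu$, the size of $T$ and the sizes of the sets ${p_*G}$.

Take a graph such that, for any disjoint sets $A$, $B$ of at most $\lambda$ vertices, some vertex outside ${A\cup B}$ is adjacent to everything in $A$ and to nothing in $B$. (Adjoin such vertices in ${\lambda^+}$ steps.) Let ${K\subseteq p^!V}$ be the associated object.

Given two maps ${G\to K}$ with ${G\in\calG}$, let $A$ be the set of their values on points. Both factor through ${K\cap p^!A}$, which is the union of the ${p^!\sigma}$ with ${\sigma\subseteq A}$. Let $a$ be adjacent to everything in $A$. The function ${2\times V\to V}$ given by ${(0,v)\mapsto v}$ and ${(1,v)\mapsto a}$ induces a map that sends ${p^!2\times p^!\sigma}$ into ${p^!(\sigma\cup\{a\})\subseteq K}$ for each such $\sigma$. So both maps are homotopic to the constant $a$, and ${K^G}$ is connected.

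Assume that $K$ is contractible. Then there is ${H:C\times K\to K}$, with $C$ connected and having at most $\nu$ points, which is the identity at some point of $C$ and a constant $a$ at another. For each vertex $w$ let
\[ P(w)=\{c\in p_*C \mid H(c,w)=w\}, \qquad N(w)=\{H(c,w)\mid c\in p_*C\}. \]
Well-order the vertices of $T$ and choose ${v_\beta\in V}$ by recursion as follows. Let ${A_\beta}$ consist of the ${v_\alpha}$ with ${\alpha<\beta}$ adjacent to $\beta$ in $T$, and let ${E_\beta=\{a\}\cup\bigcup_{\alpha<\beta}N(v_\alpha)}$. Choose ${v_\beta\notin E_\beta}$ whose neighbours in ${E_\beta}$ are exactly the elements of ${A_\beta}$. As ${w\in N(w)}$, the ${v_\beta}$ span a copy of $T$. As ${v_\beta\neq a}$, each ${P(v_\beta)}$ is proper and nonempty.

By the choice of $T$ there is an edge ${\alpha<\beta}$ such that ${w=v_\alpha}$ and ${v=v_\beta}$ satisfy ${P(w)=P(v)}$. Call this set $P$ and let ${\chi:C\to p^!\{v,w\}\subseteq K}$ take the value $v$ on $P$ and $w$ on the other points. Apply Lemma~\ref{LemCrossing} to ${H(-,w)}$ and ${H\langle 1,\chi\rangle}$. We obtain ${c'\notin P}$ such that ${u=H(c',w)}$ is near both $w$ and $v$. Now ${u\neq w}$ because ${c'\notin P}$, and ${u\neq v}$ because ${u\in N(w)\subseteq E_\beta}$. So $u$ is a neighbour of $v$ in ${E_\beta}$, that is, ${u\in A_\beta}$. Then $u$, $v$, $w$ form a triangle in the copy of $T$, which is impossible.
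\end{proof}

\begin{corollary}\label{CorNoGo}
The category ${\bfh\calE}$ is not equivalent to the homotopy category of any presentable $\infty$-category. In particular, it is not equivalent to the classical homotopy category.
\end{corollary}
\begin{proof}
Such a homotopy category has a set of objects $G$ such that $X$ is terminal whenever all the ${[G,X]}$ are singletons: take the tensors of a set of generators with the spheres.
\end{proof}

\section{Locally cartesian closed quality types}
\label{SecQuality}

Let $\calC$ be a presentable $\infty$-category. We write ${\calC(X,Y)}$ for its mapping spaces, ${\Gamma=\calC(1,-)}$ and ${\pi=\pi_0\Gamma:\calC\to\Set}$. We say that $\calC$ is {\em well-pointed} if $\Gamma$ is conservative or, equivalently, if $1$ generates $\calC$ under colimits. Recall that $\calC$ is locally cartesian closed if and only if colimits are universal. Let ${F:\Set\to\calC}$ send $T$ to the coproduct of $T$ copies of $1$.

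\begin{definition}
We say that $\calC$ is a {\em quality type} if $F$ is right adjoint to $\pi$.
\end{definition}

On the homotopy category ${\Ho\calC}$, the functor $F$ is always left adjoint to $\pi$. So, as in \cite{Lawvere07}, the condition says that points and pieces agree. It implies that ${\pi FT\cong T}$ and that $F$ is fully faithful.

\begin{proposition}\label{PropNecessary}
Let $\calE$ be a pre-cohesive topos with an interval and let ${(\calE,\calG)}$ be excisive. The monos and the $\calG$-equivalences are the cofibrations and weak equivalences of a proper combinatorial model structure, and ${\calW(\calE,\calG)}$ is a locally cartesian closed quality type. Moreover, $S$ induces $\Gamma$. In particular, ${\calW(\calE,\calG)}$ is well-pointed if ${\calG=\{1\}}$.
\end{proposition}
\begin{proof}
The monos are generated by a set. The $\calG$-equivalences form an accessible class, being the preimage of the weak homotopy equivalences under a set of accessible functors. A map ${X\to Y}$ with the right lifting property with respect to monos has a section, and lifting against ${X+X\to X\times J}$ shows that it is a homotopy equivalence. Excision is the remaining hypothesis of Smith's theorem (Theorem~1.7 in \cite{Beke}), so the model structure exists and is combinatorial. It is left proper because every object is cofibrant.

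For every $X$, ${X\times J^\bullet}$ is a cosimplicial resolution of $X$. So ${\Map(X,-)}$ sends fibrations to Kan fibrations, and computes derived mapping spaces on fibrant objects (Chapters~16 and~17 in \cite{Hirschhorn}). As $S$ inverts $\calG$-equivalences, it induces $\Gamma$. As the functors ${\Map(G,-)}$ preserve pullbacks and fibrations, right properness follows from that of ${\Psh{\Delta}}$. Pullback along a fibration is then a left Quillen functor between slices, so colimits in ${\calW(\calE,\calG)}$ are universal.

Finally, ${p_!=\pi_0S}$ inverts $\calG$-equivalences, so ${p_!\dashv p^*}$ is a Quillen adjunction with the trivial model structure on $\Set$. The derived adjunction is ${\pi\dashv F}$.
\end{proof}

In the well-pointed case the condition of being a quality type is almost automatic.

\begin{lemma}\label{LemWellPointed}
Let $\calC$ be presentable, locally cartesian closed and well-pointed. Then $\calC$ is a quality type if and only if it is not equivalent to a poset.
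\end{lemma}
\begin{proof}
A quality type contains $\Set$ as a full subcategory. Conversely, assume that $\calC$ is not a poset. If the two injections ${1\to 1+1}$ were homotopic then so would be any two parallel maps, as ${X+X\simeq X\times(1+1)}$. Applied to maps ${X\to Y^{S^n}}$, this would make every mapping space empty or contractible. So the injections are not homotopic. The initial object is strict, so it has no points, and by well-pointedness every object without points is initial.

It follows that the pullback of two distinct injections ${1\to FT}$ is initial. By universality, the pullback of an injection with itself is $1$. Also by universality, a point of a colimit ${X=\colim X_i}$ cannot have initial pullback to every ${X_i}$, so ${q:\colim\pi X_i\to\pi X}$ is surjective. These three facts imply that ${\Gamma FT\simeq T}$.

Call $X$ {\em good} if ${\calC(X,FT)\to\Set(\pi X,T)}$ is an equivalence for every set $T$. We have shown that $1$ is good. If ${X=\colim X_i}$ with each ${X_i}$ good, then the composite
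\[ \calC(X,FT)\longrightarrow\Set(\pi X,T)\longrightarrow\Set(\colim\pi X_i,T) \]
is an equivalence. The second map is injective because $q$ is surjective, so both are equivalences. Hence every object is good.
\end{proof}

From now until the end of Section~\ref{SecExtension} we fix a locally cartesian closed quality type $\calC$. Choose an uncountable regular cardinal $\mu$ such that $\calC$ is $\mu$-accessible and the $\mu$-compact objects are closed under finite products. Let $\calA$ be the full subcategory of $\mu$-compact objects $a$ with ${\pi a=1}$. It is closed under finite products. Let ${\calP(\calA)}$ be the $\infty$-category of presheaves of spaces, and let ${L:\calP(\calA)\to\calC}$ be left adjoint to the restricted Yoneda functor $y$. A map inverted by $L$ is an {\em $L$-equivalence}, and an object in the essential image of $y$ is {\em local}. The second item below is a variant of a result in Section~1 of \cite{GepnerKock}.

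\begin{lemma}\label{LemPresentation}
The following hold.
\begin{enumerate}
\item The functor ${y:\calC\to\calP(\calA)}$ is fully faithful.
\item The pullback of an $L$-equivalence ${P\to yX}$ along any ${yX'\to yX}$ is an $L$-equivalence.
\item The unit induces a bijection ${\pi_0P(1)\to\pi LP}$ for every $P$ in ${\calP(\calA)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By universality, every $X$ is the coproduct of the fibres ${X_t}$ of the unit ${X\to F\pi X}$, and ${\pi X_t=1}$ because $\pi$ preserves coproducts. Since $F$ preserves pullbacks, the fibres of any ${\coprod_{t\in T}Y_t\to FT}$ are the ${Y_t}$. As ${\calC(a,FT)\simeq T}$ for $a$ in $\calA$, it follows that $y$ preserves coproducts. If $b$ is $\mu$-compact then its summands ${b_t}$ are retracts of $b$, so they lie in $\calA$. Hence ${yb}$ is a coproduct of representables and ${\calP(\calA)(yb,yX)\simeq\calC(b,X)}$. In other words, the presheaf ${\calC(-,X)}$ on the $\mu$-compact objects is right Kan extended from $\calA$. The first item follows because the $\mu$-compact objects are dense.

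For the second, compare ${L(P\times_{yX}yX')}$ with ${LP\times_XX'}$ as functors of an arbitrary $P$ over ${yX}$. Both preserve colimits, and the comparison is an equivalence on representables by the first item. For the third, both sides preserve colimits and send representables to singletons.
\end{proof}

\section{A theory with generic cells}
\label{SecTheory}

We now replace $\calA$ by an ordinary category $\bbT$ with finite products, in which every cell that exists in $\calA$ is represented by many mutually independent operations.

\subsection{The construction}

By \cite{Dugger}, $\calC$ is presented by a left Bousfield localization $\calM$ of the injective model structure on a category of simplicial presheaves. This is a simplicial model category whose cofibrations are the monos. Embed the constant presheaf ${\Delta^1}$ in an injective object $I$. Then $I$ is bipointed and ${I\to 1}$ is a trivial fibration. We label the vertices of ${\Delta^1}$ so that the usual inclusions ${\Delta^k\subseteq(\Delta^1)^k\subseteq I^k}$ are cosimplicial.

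Our theory has a sort $J$, with ${\rho J=I}$, and a sort $s$ for each equivalence class of objects of $\calA$, with ${\rho s}$ a fibrant representative in $\calM$. A {\em context} $V$ is a formal finite product of sorts, and ${\rho V}$ is the corresponding product in $\calM$. It represents an object of $\calA$, which we denote in the same way. Fix a regular cardinal $\kappa$ with ${\kappa^\mu=\kappa}$ that exceeds the number of contexts and the sizes of all the sets ${\calM(\rho W,\rho V)}$. For instance, take ${\kappa=(2^\nu)^+}$ with $\nu$ large.

We define many-sorted algebraic theories ${\bbT_0\to\bbT_1\to\cdots}$ with compatible models $\rho$ in $\calM$. The theory ${\bbT_0}$ has just two constants $0$, $1$ of sort $J$. A {\em boundary} of type ${(W,k,s)}$ in ${\bbT_n}$ is a family of terms ${b_0,\ldots,b_k:W\times J^{k-1}\to s}$ such that, if ${k\geq 2}$,
\[ b_j(1\times d^i)=b_i(1\times d^{j-1}) \]
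holds in ${\bbT_n}$ for all ${i<j}$. For ${k=0}$ it is the empty family. For each boundary, and each map ${e:\rho W\times I^k\to\rho s}$ in $\calM$ with faces ${\rho b_i}$, adjoin to ${\bbT_n}$ a set of $\kappa$ new operation symbols ${c:W\times J^k\to s}$, subject to the equations
\[ c(1\times d^i)=b_i , \]
and let ${\rho c=e}$. This defines ${\bbT_{n+1}}$. Let $\bbT$ be the union, regarded as a category with finite products whose objects are the contexts. It has $\kappa$ morphisms. Every ${\rho s}$ has a point, so the case ${k=0}$ shows that every context has a point. We identify each context with the presheaf of sets that it represents in ${\Psh{\bbT}}$.

\subsection{Normal terms and general position}

A tuple ${u=(u_1,\ldots,u_k)}$ is {\em interior} if consecutive entries of ${(0,u_1,\ldots,u_k,1)}$ are distinct. The {\em normal terms} are defined recursively. They are the variables, the constants $0$ and $1$, and the expressions ${c(w,u)}$ where ${c:W\times J^k\to s}$ is one of the adjoined symbols, $w$ and $u$ are tuples of normal terms, and $u$ is interior.

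A set $\Sigma$ of symbols is {\em closed} if it contains $0$, $1$ and every symbol occurring in the boundary of one of its members. A set of fewer than $\kappa$ symbols has a closure of size less than $\kappa$. Variables, and normal terms whose outermost symbol is not in $\Sigma$, will be called {\em foreign} to $\Sigma$.

\begin{lemma}\label{LemNormal}
The set $N$ of normal terms in given variables is the free $\bbT$-algebra on them. Moreover, if $\Sigma$ is closed and $B$ is a $\bbT$-algebra, then every sort-preserving function from the foreign terms to $B$ extends to a function ${h:N\to B}$ that commutes with the operations in $\Sigma$.
\end{lemma}
\begin{proof}
We make $N$ into a ${\bbT_n}$-algebra by induction on $n$. Let $c$ be adjoined to ${\bbT_n}$, with boundary ${(b_i)}$. Its value at ${(w,u)}$ is the normal term ${c(w,u)}$ if $u$ is interior, and it is ${b_i(w,u')}$ if ${u=d^iu'}$. If $u$ lies on two faces ${i<j}$ then ${k\geq 2}$, because ${0\neq 1}$ in $N$, and ${u=d^jd^iu''=d^id^{j-1}u''}$. The two prescriptions agree because $N$ is a ${\bbT_n}$-algebra. So $N$ is a $\bbT$-algebra, and it is generated by the variables.

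Extend the given function by recursion on normal terms: $h$ preserves $0$ and $1$, and ${h(c(w,u))=c(hw,hu)}$ if ${c\in\Sigma}$ and $u$ is interior. We check that $h$ commutes with each ${c\in\Sigma}$, by induction on the step at which $c$ is adjoined. Only the case ${u=d^iu'}$ remains, and then
\[ h(c(w,u))=h(b_i(w,u'))=b_i(hw,hu')=c(hw,d^i(hu'))=c(hw,hu) \]
because the symbols in ${b_i}$ are earlier and belong to $\Sigma$. Freeness is the case where $\Sigma$ consists of all the symbols.
\end{proof}

In particular, the two points of $J$ are disjoint in ${\Psh{\bbT}}$. A morphism into ${W\times J^k}$ lies outside the sieve ${W\times\partial J^k}$ exactly when its second component is interior, and then we call the morphism {\em interior} too. A morphism is {\em constant} if it factors through $1$.

\begin{lemma}[General position]\label{LemGeneric}
Let $R$ be a sieve on $X$ and let ${t:V\to X}$ be a non-constant morphism not in $R$. Assume that $t$, and a set of generators of $R$, can be written with symbols in a closed set $\Sigma$. Let ${c:W\times J^k\to V}$ be a tuple of distinct symbols outside $\Sigma$, with boundaries of types ${(W,k,s)}$, such that ${tc}$ sends ${W\times\partial J^k}$ into $R$. Then the sieve ${R'}$ generated by $R$ and ${tc}$ is the pushout
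\[ R'=R\cup_{W\times\partial J^k}(W\times J^k) \]
in ${\Psh{\bbT}}$, and ${t\notin R'}$.
\end{lemma}
\begin{proof}
For interior ${u:V'\to W\times J^k}$, the components of ${cu}$ are distinct terms foreign to $\Sigma$, and each of them determines $u$. So Lemma~\ref{LemNormal} lets us prescribe at will the values on these terms of a function $h$, commuting with $\Sigma$, from the free algebra on ${V'}$ to the free algebra on $V$. (The other foreign terms can be sent anywhere, as every sort has a point.) Notice that ${h(tcu)=t\,h(cu)}$. Fix a constant morphism ${v:V\to V}$.

Assume that ${tcu\in R}$ with $u$ interior, say ${tcu=ru'}$ for a generator $r$. Choosing ${h(cu)=1_V}$ we get ${t=r\,h(u')\in R}$, a contradiction. Assume next that ${tcu=tcu'}$ for distinct interior $u$ and ${u'}$. Choosing ${h(cu)=1_V}$ and ${h(cu')=v}$ we get ${t=tv}$, so $t$ is constant, again a contradiction. Hence ${tc}$ maps the complement of ${W\times\partial J^k}$ injectively into the complement of $R$, which proves the first claim.

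If ${t\in R'}$ then ${t=tcu}$ for an interior ${u:V\to W\times J^k}$. Choosing $h$ to fix the variables and to satisfy ${h(cu)=v}$ we get ${t=tv}$ once more.
\end{proof}

Intuitively, a non-constant morphism has infinite rank everywhere, so it embeds every new cell and keeps it away from the old ones.

\subsection{The comparison with simplicial presheaves}

The simplicial sets ${\bbT(W\times J^\bullet,V)}$ are the homs of a simplicial category ${\bbT_\Delta}$, with composition defined using the diagonal of ${J^\bullet}$. By construction, the map
\begin{equation}\label{EqTrivial}
\rho:\bbT(W\times J^\bullet,V)\longrightarrow\calM(\rho W\times I^\bullet,\rho V)
\end{equation}
is a trivial Kan fibration. Now ${\rho W\times\Delta^\bullet\to\rho W\times I^\bullet}$ is a map of cosimplicial resolutions, so restriction along it is a weak equivalence from the codomain of~\eqref{EqTrivial} to the simplicial hom of $\calM$. These maps respect composition, so ${\bbT_\Delta}$ presents $\calA$.

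Let $\bfp$ be the category of simplicial functors ${\bbT_\Delta^{\mathrm{op}}\to\Psh{\Delta}}$. It has projective and injective simplicial model structures, and both present ${\calP(\calA)}$ (A.3.3.2 and 4.2.4.4 in \cite{HTT}). So we may apply $L$ to objects of $\bfp$. Define
\[ \bfs:\Psh{\bbT}\to\bfp, \qquad (\bfs Y)(V)=Y(V\times J^\bullet), \]
and let ${\Lambda Y=L\bfs Y}$. The functor $\bfs$ preserves limits and colimits. For a context $V$, ${\bfs V}$ is representable, so ${\Lambda V\simeq\rho V}$.

A {\em complex} is an object of $\bfp$ built from the initial one by successively attaching {\em cells} ${\bfs W\times\Delta^k}$ along ${\bfs W\times\partial\Delta^k}$. It is {\em small} if it has fewer than $\mu$ cells. Every cell of a complex lies in a finite subcomplex. By Yoneda, the left adjoint ${|-|}$ of $\bfs$ sends ${\bfs W\times\partial\Delta^k\to\bfs W\times\Delta^k}$ to ${W\times\partial J^k\to W\times J^k}$.

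\begin{lemma}\label{LemUnit}
If ${Y'=Y\cup_{W\times\partial J^k}(W\times J^k)}$ in ${\Psh{\bbT}}$ then
\[ \bfs Y\cup_{\bfs W\times\partial\Delta^k}(\bfs W\times\Delta^k)\longrightarrow\bfs Y' \]
is a monic objectwise weak equivalence. Hence so is the unit ${K\to\bfs|K|}$, for every complex $K$.
\end{lemma}
\begin{proof}
Fix a context $V$. For simplicial sets $B$, the map ${B\to(\bfs|B|)(V)}$ is a natural transformation between functors that preserve colimits and monos. It is a weak equivalence on simplices, because ${(\bfs J^k)(V)}$ is contractible by~\eqref{EqTrivial}. So it is always a weak equivalence. It sends ${\alpha:[m]\to[k]}$ to a tuple with entries among the distinct terms ${0,x_1,\ldots,x_m,1}$. This tuple determines $\alpha$, and is interior if and only if $\alpha$ is surjective. Therefore ${\bfs(\partial J^k)\cup_{\partial\Delta^k}\Delta^k\to\bfs J^k}$ is a monic objectwise weak equivalence. The map in the statement is a pushout of its product with ${\bfs W}$. The last claim follows by induction on cells.
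\end{proof}

We will recognize $L$-equivalences by means of small complexes.

\begin{lemma}\label{LemSmall}
A map ${P\to\bfs V}$ in $\bfp$ is an $L$-equivalence if and only if every map ${K\to P}$ from a small complex extends to a small complex ${K'\supseteq K}$ such that ${K'\to P\to\bfs V}$ is an $L$-equivalence.
\end{lemma}
\begin{proof}
Given ${K\to P}$, extend it to an objectwise trivial fibration ${Q\to P}$ from a complex ${Q\supseteq K}$. Then $Q$ is the $\mu$-directed union of the small subcomplexes ${K'}$ containing $K$. So ${LP}$ is the $\mu$-filtered colimit of the ${LK'}$, and these are $\mu$-compact.

Assume that ${LP\simeq\rho V}$. As ${\rho V}$ is $\mu$-compact, ${LK_0\to\rho V}$ has a section $\sigma$ for one of these subcomplexes ${K_0}$. Given ${K_n\supseteq K_0}$, the identity of ${LK_n}$ and the composite ${LK_n\to\rho V\to LK_0\to LK_n}$ become homotopic in ${LP}$, and hence in some ${LK_{n+1}}$. The union ${K'}$ of the ${K_n}$ is small, and ${LK'}$ is the colimit of
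\[ LK_0\to\rho V\to LK_1\to\rho V\to LK_2\to\cdots \]
where each composite ${\rho V\to\rho V}$ is homotopic to the identity. So $\sigma$ induces an equivalence ${\rho V\to LK'}$, and its retraction ${LK'\to\rho V}$ is an equivalence too.

Conversely, assume the extension property and let $a$ be in $\calA$. The space ${\calC(a,LP)}$ is a filtered colimit of spaces ${\calC(a,LK)}$ with ${K\to P}$ small. So every map from a finite simplicial set to ${\calC(a,LP)}$ factors, up to homotopy, through some ${\calC(a,LK')}$ that is mapped by an equivalence to ${\calC(a,\rho V)}$. It follows that ${\calC(a,LP)\to\calC(a,\rho V)}$ is bijective on components and on homotopy groups. Now apply the first item of Lemma~\ref{LemPresentation}.
\end{proof}

\section{The topos of sheaves}
\label{SecTopos}

We equip $\bbT$ with as many covers as $\Lambda$ allows.

\begin{definition}
A sieve $R$ on $X$ is {\em covering} if $\Lambda$ inverts ${t^*R\to V}$ for every ${t:V\to X}$ in $\bbT$.
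\end{definition}

\begin{lemma}\label{LemTopology}
The covering sieves form a Grothendieck topology. If $\ash$ denotes the associated sheaf functor then $\Lambda$ inverts ${Y\to\ash Y}$ for every presheaf $Y$. The restriction of $\Lambda$ to sheaves preserves filtered colimits and pushouts along monos.
\end{lemma}
\begin{proof}
Extend $\bfs$ to simplicial presheaves on the ordinary category $\bbT$ by taking diagonals. The extension preserves colimits, monos and objectwise weak equivalences. So $\Lambda$ extends to a colimit-preserving functor ${\calP(\bbT)\to\calC}$. Colimits are universal in ${\calP(\bbT)}$, so $\Lambda$ inverts a map as soon as it inverts all its pullbacks to representables.

Maximal sieves are covering, and covering sieves are stable under pullback. Let $R$ cover $X$ and let ${R'}$ be a sieve such that ${t^*R'}$ is covering for each ${t\in R}$. By the previous paragraph, $\Lambda$ inverts the maps from ${R\cap R'}$ to $R$ and to ${R'}$. It also inverts ${R\to X}$, so it inverts ${R'\to X}$. The same holds after any pullback, so ${R'}$ is covering.

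The localization of ${\calP(\bbT)}$ at the covering sieves is left exact (6.2.2.7 in \cite{HTT}), so it restricts to $\ash$ on presheaves of sets. As $\Lambda$ factors through it, $\Lambda$ inverts ${Y\to\ash Y}$. The colimits in the statement are obtained by applying $\ash$ to colimits in ${\Psh{\bbT}}$, and the latter are also colimits in ${\calP(\bbT)}$.
\end{proof}

Let $\calE$ be the topos of sheaves. We use the bipointed object ${\ash J}$ to define ${\Map}$ and $S$ in $\calE$, so that ${\Map(\ash V,Y)=(\bfs Y)(V)}$ for every sheaf $Y$.

\begin{proposition}\label{PropPreCohesive}
The topos $\calE$ is pre-cohesive, and ${\ash J}$ is a connector with distinct points.
\end{proposition}
\begin{proof}
The functors ${Y\mapsto\pi_0(\bfs Y)(1)}$ and ${Y\mapsto\colim Y}$ from ${\Psh{\bbT}}$ to $\Set$ preserve colimits and send representables to singletons. So they coincide, as quotients of ${Y(1)}$. By Lemma~\ref{LemPresentation} they also coincide with ${\pi\Lambda}$. Hence ${\colim R=1}$ for every covering sieve $R$, that is, covering sieves are connected. A site with this property, with a terminal object, and in which every object has a point determines a pre-cohesive topos; see \cite{Johnstone11}, or Section~7 in \cite{MM}. Constant presheaves are sheaves, so ${p_!Y=\colim Y=\pi_0SY}$, which says that ${\ash J}$ is a connector. Its points are disjoint because $\ash$ is left exact.
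\end{proof}

\section{The extension of maps}
\label{SecExtension}

So far we have not exhibited any non-trivial cover. We now show that there are so many that a map into a sheaf extends whenever there is no obstruction in $\calC$.

The idea is easiest to see if $\calC$ consists of the $A$-null spaces. Let $Y$ be a sheaf and let ${f:\partial J^n\to Y}$ become null in ${P_ASY}$. Then $f$ lifts to the homotopy fibre $\Phi$ of ${SY\to P_ASY}$, and ${P_A\Phi}$ is contractible. General position lets us copy the cells of $\Phi$ into ${J^n}$, and $f$ extends over the copies. Doing this along every morphism into ${J^n}$ produces a covering sieve on which $f$ is defined. The sheaf condition then extends $f$ to all of ${J^n}$.

For the actual proof fix a sheaf $Y$, and an $L$-equivalence ${\eta:\bfs Y\to Z}$ with $Z$ local and injectively fibrant. We will use that, for a monic $L$-equivalence ${P\to P'}$, the induced map of simplicial homs ${\bfp(P',Z)\to\bfp(P,Z)}$ is a trivial Kan fibration.

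\begin{theorem}\label{ThmExtension}
Let $U$ be a finitely generated sieve on a context $X$, let ${f_0:U\to Y}$, and let ${\varphi:\bfs X\to Z}$ extend ${\eta\,\bfs f_0}$. Then ${f_0}$ extends to a map ${\overline{f}:X\to Y}$ such that ${\eta\,\bfs\overline{f}}$ is homotopic to $\varphi$ relative to ${\bfs U}$.
\end{theorem}
\begin{proof}
A {\em partial solution} is a triple ${(R,f,h)}$ where ${R\supseteq U}$ is a sieve on $X$ with fewer than $\kappa$ generators, ${f:R\to Y}$ extends ${f_0}$, and ${h:\bfs R\to Z^{\Delta^1}}$ is a homotopy from ${\eta\,\bfs f}$ to the restriction of $\varphi$ which is constant on ${\bfs U}$. There is one with ${R=U}$. We first prove the following.

\medskip
\noindent{\em Claim.} Given a partial solution, a morphism ${t:V\to X}$ and a map ${K\to\bfs(t^*R)}$ from a small complex, there is a larger partial solution ${(R',f',h')}$ such that either ${t\in R'}$, or ${K\to\bfs(t^*R')}$ extends to a small complex ${K'\supseteq K}$ with ${K'\to\bfs V}$ an $L$-equivalence.
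\medskip

We may assume that ${t\notin R}$. Suppose first that $t$ factors through a point ${x:1\to X}$. Every context has a point, so the sieve generated by $x$ is disjoint from $R$, and we let ${R'=R+1}$ be their union. By the third item of Lemma~\ref{LemPresentation} there are a point ${x'}$ of $Y$ and an edge from ${\eta x'}$ to ${\varphi x}$ in the Kan complex ${Z(1)}$. These extend $f$ and $h$.

Suppose now that $t$ is not constant. Form the homotopy pullback
\[ \Phi=\bfs Y\times_Z Z^{\Delta^1}\times_Z\bfs V \]
of $\eta$ and ${\varphi\,\bfs t}$. The projection ${\Phi\to\bfs Y\times\bfs V}$ is an objectwise Kan fibration, and ${\Phi\to\bfs V}$ is an $L$-equivalence by the second item of Lemma~\ref{LemPresentation}. The partial solution gives a map ${\bfs(t^*R)\to\Phi}$ over ${\bfs V}$. By Lemma~\ref{LemSmall}, the composite ${K\to\Phi}$ extends to a map ${K'\to\Phi}$ from a small complex, whose last component ${e:K'\to\bfs V}$ is an $L$-equivalence.

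We move $e$ into general position. Let $\Sigma$ be a closed set of fewer than $\kappa$ symbols with which $t$ and the generators of $R$ can be written. We define ${c:K'\to\bfs V}$, equal to $e$ on $K$, cell by cell, in such a way that $c$ and $e$ have the same composite with~\eqref{EqTrivial}. On the next cell, $e$ is a morphism ${W\times J^k\to V}$. The map $c$ is already defined on the faces, and $\rho$ sends these faces to those of ${\rho e}$. So for each factor of $V$ there are $\kappa$ symbols with the required boundary and the required value under $\rho$. Choose them distinct and outside $\Sigma$, and then enlarge $\Sigma$ to the least closed set containing them. As ${\mu<\kappa}$, the set $\Sigma$ always has fewer than $\kappa$ elements.

Since~\eqref{EqTrivial} is a trivial fibration and ${K\to K'}$ is a projective cofibration, $e$ and $c$ are homotopic relative to $K$. Lift this homotopy along ${\Phi\to\bfs Y\times\bfs V}$, relative to $K$ and keeping the first component fixed. We may thus assume that ${e=c}$.

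We now enlarge the partial solution, taking the cells in the same order. We maintain that ${t\notin R}$, and that $c$ sends the part of ${K'}$ already treated into ${\bfs(t^*R)}$, compatibly with the maps to $\Phi$. Let ${c:W\times J^k\to V}$ be the next cell. Its boundary lies in ${t^*R}$ so, by Lemma~\ref{LemGeneric}, the sieve ${R'}$ generated by $R$ and ${tc}$ is obtained by attaching ${W\times J^k}$ to $R$, and ${t\notin R'}$. The first component of the cell ${\bfs W\times\Delta^k\to\Phi}$ extends $f$ to ${f':R'\to Y}$. The second extends $h$ to ${\bfs R\cup(\bfs W\times\Delta^k)}$. By Lemma~\ref{LemUnit}, and because ${Z^{\Delta^1}\to Z\times Z}$ is an injective fibration, it extends further to a homotopy ${h'}$ on ${\bfs R'}$ from ${\eta\,\bfs f'}$ to $\varphi$. At limit steps take unions. This proves the Claim.

Since ${\kappa^\mu=\kappa}$ there are, up to isomorphism, at most $\kappa$ pairs consisting of a morphism ${t:V\to X}$ and a map ${K\to\bfs V}$ from a small complex. List them in a sequence of length $\kappa$ in which each occurs cofinally often. Build an increasing chain of partial solutions ${(R_\alpha,f_\alpha,h_\alpha)}$, for ${\alpha<\kappa}$, by applying the Claim to the $\alpha$-th pair whenever its map factors through ${\bfs(t^*R_\alpha)}$, and taking unions at limits. Let ${(R,f,h)}$ be the union of the chain.

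The sieve $R$ is covering. Indeed, let ${t:V\to X}$. If ${t\in R}$ then ${t^*R=V}$. Otherwise, every map from a small complex to ${\bfs(t^*R)}$ factors through ${\bfs(t^*R_\alpha)}$ for all large $\alpha$, so it has been extended as in the Claim. By Lemma~\ref{LemSmall}, ${\bfs(t^*R)\to\bfs V}$ is an $L$-equivalence.

As $Y$ is a sheaf, $f$ extends to ${\overline{f}:X\to Y}$. As ${\bfs R\to\bfs X}$ is a monic $L$-equivalence, $h$ extends to a homotopy from ${\eta\,\bfs\overline{f}}$ to $\varphi$.
\end{proof}

\begin{corollary}\label{CorLocal}
For every sheaf $Y$, the object ${\bfs Y}$ is local and objectwise a Kan complex. Moreover, for every context $W$ and every $k$, the restriction
\[ \Map(\ash(W\times J^k),Y)\longrightarrow\Map(\ash(W\times\partial J^k),Y) \]
is a Kan fibration.
\end{corollary}
\begin{proof}
Let ${B\subseteq\Delta^n}$ be a horn. A lifting problem against it is a map to $Y$ from the sieve
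\[ U=W\times\big((\partial J^k\times J^n)\cup(J^k\times|B|)\big) \]
on ${X=W\times J^k\times J^n}$. By Lemma~\ref{LemUnit}, ${\bfs|B|\to\bfs J^n}$ is a monic objectwise weak equivalence, and hence so is its pushout product ${\bfs U\to\bfs X}$ with a mono. So a map $\varphi$ as in Theorem~\ref{ThmExtension} exists, and the problem has a solution. The case ${k=0}$ says that ${(\bfs Y)(W)}$ is a Kan complex.

It remains to show that ${\eta:(\bfs Y)(V)\to Z(V)}$ is a weak equivalence. Take a map ${\partial\Delta^n\to(\bfs Y)(V)}$, that is, ${f_0:V\times\partial J^n\to Y}$, and a simplex $z$ of ${Z(V)}$ that fills its image. By Lemma~\ref{LemUnit}, ${\eta\,\bfs f_0}$ and ${z:\bfs V\times\Delta^n\to Z}$ have a common extension $\varphi$ to ${\bfs(V\times J^n)}$. Theorem~\ref{ThmExtension} gives a filler in ${(\bfs Y)(V)}$ whose image is homotopic to $z$ relative to the boundary. A map of Kan complexes with this property, for all ${n\geq 0}$, is a weak equivalence.
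\end{proof}

\section{The classification}
\label{SecClassification}

We can now put the pieces together.

\begin{theorem}\label{ThmMain}
For an $\infty$-category $\calC$ the following are equivalent:
\begin{enumerate}
\item It is a presentable, locally cartesian closed quality type.
\item It is equivalent to ${\calW(\calE,\calG)}$ for an excisive pair, with $\calE$ a cohesive topos with an interval.
\item The same, with $\calE$ merely pre-cohesive.
\end{enumerate}
Moreover, in this case, the cohesive topos may be chosen so that every singular complex is a Kan complex and the canonical ${\bfh\calE\to\Ho\calC}$ has a fully faithful left adjoint.
\end{theorem}
\begin{proof}
The second item trivially implies the third, which implies the first by Proposition~\ref{PropNecessary}. Assume the first and let $\calE$ be the pre-cohesive topos of Section~\ref{SecTopos}. By Corollary~\ref{CorLocal} we have natural equivalences
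\begin{equation}\label{EqOka}
\Map(\ash V,Y)\simeq\calC(\rho V,\Lambda Y)
\end{equation}
for contexts $V$ and sheaves $Y$. As ${\Lambda\ash J\simeq\rho J}$ is terminal, ${\Map(\ash J,\ash J)}$ is connected. So the connector ${\ash J}$ is an interval. The functor $S$ preserves products and takes values in Kan complexes, and ${\pi_0}$ preserves arbitrary products of Kan complexes. Hence ${p_!=\pi_0S}$ preserves arbitrary products, and $\calE$ is cohesive.

Let $\calG$ be the set of all ${\ash V}$. By~\eqref{EqOka} and Lemma~\ref{LemPresentation}, the $\calG$-equivalences are the maps inverted by $\Lambda$. So ${(\calE,\calG)}$ is excisive by Lemma~\ref{LemTopology}, and we equip $\calE$ with the model structure of Proposition~\ref{PropNecessary}.

For every complex $K$, the unit
\[ K\longrightarrow\bfs|K|\longrightarrow\bfs\ash|K| \]
is an $L$-equivalence with local codomain, by Lemmas~\ref{LemUnit} and~\ref{LemTopology} and Corollary~\ref{CorLocal}. In particular, ${\ash|-|}$ sends the generating projective trivial cofibrations to $\calG$-equivalences. It also sends the generating cofibrations to monos, so it is left Quillen. Its right adjoint ${\bfs:\calE\to\bfp}$ preserves and reflects weak equivalences. We obtain a conservative right adjoint ${\calW(\calE,\calG)\to\calP(\calA)}$ that takes local values, and whose unit is invertible at local objects. By the triangle identity the counit is invertible. So ${\calW(\calE,\calG)}$ is equivalent to the subcategory of local objects, that is, to $\calC$.

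Finally, let ${X=\ash|K|}$ for a complex $K$, and let ${Y\to Y'}$ be a fibrant replacement in $\calE$. By Corollary~\ref{CorLocal}, ${\Map(X,Y)}$ and ${\Map(X,Y')}$ are limits of towers of Kan fibrations between Kan complexes, with one pullback for each cell. The map between them is a weak equivalence for ${X=\ash(W\times J^k)}$. By induction on $k$ it is so for ${X=\ash(W\times\partial J^k)}$ and then, by induction on cells, in general. Hence
\begin{equation}\label{EqHurewicz}
\bfh\calE(X,Y)=\pi_0\Map(X,Y)\cong\pi_0\Map(X,Y')\cong(\Ho\calC)(\Lambda X,\Lambda Y)
\end{equation}
for every sheaf $Y$. Every object of $\calC$ is equivalent to ${\Lambda X\simeq LK}$ for some complex $K$, so~\eqref{EqHurewicz} provides a left adjoint with invertible unit.
\end{proof}

For example, parametrized spectra form an $\infty$-topos (see \cite{Hoyois}), and $\Gamma$ sends a parametrized spectrum to its base. It is a quality type, so it is one of the ${\calW(\calE,\calG)}$. The case of main interest, though, is that where the topos is the only datum.

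\begin{corollary}\label{CorIntrinsic}
An $\infty$-category is equivalent to ${\calW(\calE)}$ for an excisive cohesive topos $\calE$ with an interval if and only if it is presentable, locally cartesian closed, well-pointed and not equivalent to a poset.
\end{corollary}
\begin{proof}
Necessity follows from Proposition~\ref{PropNecessary} and Lemma~\ref{LemWellPointed}. Conversely, that lemma allows us to apply Theorem~\ref{ThmMain}. By~\eqref{EqOka} we have ${S\simeq\Gamma\Lambda}$, and $\Gamma$ is conservative, so the $\calG$-equivalences are just the weak equivalences.
\end{proof}

Let us make this concrete. For a connected space $A$, a space $X$ is {\em $A$-null} if ${X\to X^A}$ is an equivalence. These form an accessible reflective subcategory ${\calS_A\subseteq\calS}$, with reflector ${P_A}$ \cite{Bousfield, Farjoun}. The link between right properness and nullification used in the second item below is known; see Chapter~6 in \cite{Cisinski06}.

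\begin{corollary}\label{CorNull}
The following hold.
\begin{enumerate}
\item For every connected space $A$ there is an excisive cohesive topos $\calE$ with an interval such that $S$ induces an equivalence ${\calW(\calE)\simeq\calS_A}$. For all simplicial sets $B$ and ${B'}$, the unit ${B\to S|B|}$ is the $A$-nullification of $B$, and ${\bfh\calE(|B|,|B'|)\cong[B,P_AB']}$.
\item If $\calE$ is an excisive pre-cohesive topos with an interval, and $S$ induces a fully faithful functor ${\calW(\calE)\to\calS}$, then its essential image is ${\calS_A}$ for some connected space $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
A space over an $A$-null base is $A$-null if and only if its fibres are, and $A$-null spaces are closed under limits. So ${\calS_A}$ is closed under dependent products. It is well-pointed and contains the sets, so Corollary~\ref{CorIntrinsic} applies. The remaining claims of the first item follow from the proof of Theorem~\ref{ThmMain} applied to the complex ${K=\bfs 1\times B}$, for which ${LK\simeq P_AB}$.

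For the second item, Proposition~\ref{PropNecessary} identifies ${\calW(\calE)}$ with an accessible localization $\ell$ of $\calS$ that preserves ${\pi_0}$ and has universal colimits. The fibre of ${B\to\ell B}$ over a point $x$ is the colimit in $\calS$, indexed by ${b\in B}$, of the $\ell$-local spaces ${b\times_{\ell B}x}$. By universality, their colimit in ${\calW(\calE)}$ is terminal. So $\ell$ sends this fibre to a point and, in particular, the fibre is connected. By accessibility, $\ell$ is the localization at a set of maps of the form ${B\to\ell B}$. Let $A$ be a wedge of their fibres. Every $\ell$-local space is $A$-null. Conversely, each of these maps is the colimit of the maps from its fibres to the point, so every $A$-null space is $\ell$-local.
\end{proof}

If $A$ is a point we obtain the classical theory and, if ${A=S^{n+1}}$, the theory of $n$-types. Example~\ref{ExPL} has the homotopy theory given by ${n=0}$. If $A$ is the universal acyclic space of \cite{BerrickCasacuberta} then ${P_A}$ is the plus construction. In the corresponding cohesive topos,
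\[ \pi_n\big(S|BGL(R)|\big)\cong K_n(R) \]
for every ring $R$ and ${n\geq 1}$. All these toposes fit in the framework of \cite{MM}: by the results in Section~7 loc.\ cit., the interval is classified by a pieces-preserving geometric morphism to the classifier of strictly bipointed objects.

We do not know whether every $\infty$-category as in Corollary~\ref{CorIntrinsic} has the form ${\calS_A}$; this is now a question about $\infty$-categories alone. On the other hand, it is easy to say what must be added to the axioms in order to single out the classical theory. It is descent.

\begin{corollary}
Let $\calE$ be an excisive pre-cohesive topos with an interval. Then $S$ induces an equivalence ${\calW(\calE)\simeq\calS}$ if and only if ${\calW(\calE)}$ is an $\infty$-topos.
\end{corollary}
\begin{proof}
One implication is trivial. For the other, the left adjoint ${\Gamma^*}$ of $\Gamma$ is left exact. The unit ${B\to\Gamma\Gamma^*B}$ is bijective on components because $\pi$ preserves colimits. Applying this to iterated loop spaces shows that it is an equivalence. As $\Gamma$ is conservative, so is the counit.
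\end{proof}

\end{document}
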